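# A Dichotomy Theorem for Planar Read-Twice Polynomial Evaluation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Briquel and Koiran proved that the generating polynomials of the formulas built from a finite set of logical relations are all in VP, or else include a VNP-complete family. We prove such a dichotomy for planar formulas in which every variable occurs twice. It holds on every finite domain, for arbitrary weighted constraints and over every infinite field, with completeness under $p$-projections. Dichotomies for unrestricted, planar and read-twice formulas are special cases. For logical relations in characteristic different from 2 we list the easy cases: there are three. For a suitable larger domain we show that the boundary between easy and hard cases is undecidable.

## 1 Introduction

Fix a finite set $S$ of relations on $\{0,1\}$, and consider conjunctions of these relations. The complexity of deciding satisfiability was classified by Schaefer [19], and that of counting solutions by Creignou and Hermann [10]. Briquel and Koiran [2] carried the question over to Valiant's algebraic model by studying the polynomials

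$$P^\circ(\phi)=\sum_{\varepsilon}\phi(\varepsilon)\prod_v X_v^{\varepsilon_v}.$$

Over an infinite field of characteristic different from 2, their result reads as follows.

**Theorem 1** ([2]). *If every relation of $S$ is a conjunction of constraints $x=0$, $x=1$, $x=y$ and $x\ne y$, then $(P^\circ(\phi_n))$ is in VP for all $S$-formulas $\phi_n$ of polynomial size. For any other $S$, one such family is VNP-complete under $c$-reductions.*

The easy polynomials here are mere products of binomials. Nontrivial algorithms appear only when the shape of the formula is restricted. If each variable occurs twice, iterated matrix products become an easy case. If the formula is also planar, so do perfect matchings [13].

Counting problems with two occurrences per variable are known as Holant problems. On general graphs they were recently classified by Liu, Meng and Wang [15] for the boolean domain, and by Zhou [23] for all finite domains. On planar graphs, classifications are known for particular types of constraints. These include symmetric boolean constraints [6], boolean constraints with free copying of variables [5], and graph homomorphisms with nonnegative weights [14]. All these results concern fixed weights and Turing machines. McQuillan [17] lets each variable carry its own weights, as we do, but studies approximate counting on the boolean domain. We know of no earlier dichotomy for read-twice formulas in Valiant's model.

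### Main Contributions

Let $K$ be an infinite field, $D$ a finite set, and $S$ a finite set of functions $D^k\to K$ of various arities $k\ge1$. An *$S$-formula* $\phi$ on a set $V$ of variables is a product of constraints, each applying a function of $S$ to variables of $V$. Its polynomial is

$$P(\phi)=\sum_{\sigma:V\to D}\phi(\sigma)\prod_{v\in V}X_{v,\sigma(v)}.$$

For $D=\{0,1\}$, setting all $X_{v,0}$ to 1 gives $P^\circ(\phi)$. A *$p$-family* of formulas has polynomially many variables and constraints.

A formula is *read-twice* if every variable that occurs in it occurs exactly twice. It is then a multigraph, with the constraints as vertices and the variables as edges. We call it *plane* if this graph can be drawn without crossings so that the edges around each vertex follow the order of its arguments, clockwise or anticlockwise.

A *gadget* is such a drawing in a disc, with some dangling edges that end on the boundary. Its vertices carry functions of $S$ or arbitrary diagonal $D\times D$ matrices over $K$. Summation over the inner edges gives a function of the dangling ones, which we read along the boundary from any starting point and in either direction. Let $\mathcal R$ be the set of these functions.

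**Definition 1.** The set $S$ is *hard* if, for some $a\ne b$ in $D$, the set $\mathcal R$ contains the relation $\{(a,a,a,a),(a,a,b,b),(b,b,a,a)\}$.

This relation is the clause $\bar x\vee\bar y$ with each argument written twice. Our main result is that it is the only source of hardness.

**Theorem 2 (Main Theorem).** *If $S$ is not hard, then $(P(\phi_n))$ is in VP for every $p$-family $(\phi_n)$ of plane $S$-formulas. If $S$ is hard, one such family is VNP-complete under $p$-projections.*

No symmetry or positivity is assumed, and $S$ need not contain any constant or unary constraint. Since $S$ is allowed to contain equalities and crossings, plane formulas subsume the more familiar classes.

**Corollary 1.** *Consider the read-twice $S$-formulas, or those with at most two occurrences per variable, or all $S$-formulas, with or without the requirement that the incidence graph be planar. In each of these six classes, either all $p$-families have their polynomials in VP, or one gives a VNP-complete family under $p$-projections.*

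For logical relations the criterion can be made explicit. Consider the following conditions.

- **(A)** Every relation of $S$ is a conjunction of constraints $x=0$, $x=1$, $x=y$, $x\ne y$.
- **(B)** Every relation of $S$ is a conjunction of unary and binary relations on disjoint sets of arguments.
- **(C)** Every relation of $S$ satisfies the matchgate identities, recalled in Section 7.

**Theorem 3.** *Let $S$ be a finite set of relations on $\{0,1\}$, and let $\operatorname{char}K\ne2$. For each class below, the stated condition implies that all $p$-families $(P^\circ(\phi_n))$ are in VP. If it fails, one of them is VNP-complete under $c$-reductions.*

| Formulas | Condition |
|---|---|
| plane | (A), (B) or (C) |
| read-twice | (A) or (B) |
| at most two occurrences, planar or not | (A) or (B) |
| at most $r$ occurrences ($3\le r\le\infty$), planar or not | (A) |

Theorem 1 is the case $r=\infty$ without planarity.

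The difficult half of Theorem 2 is the upper bound. We show that if $S$ is not hard, each of the exponentially many values of a gadget can be computed cheaply from a fixed list of polynomially many of them. A circuit can then sweep through the formula while maintaining such a list. This plan is modelled on the compact representations of Bulatov and Dalmau [3]. Nonuniformity is a great help, since supports and signs can be built into the circuit and never have to be computed.

### Organization of the Paper and Additional Results

Section 2 collects the operations on gadgets, and Section 3 proves the hardness half of Theorem 2. The next two sections describe the gadgets of a set that is not hard: Section 4 treats pairs of values that can be copied, and Section 5 those that cannot. The circuits are built in Section 6. Theorem 3 is proved in Section 7, where we also explain why finite fields are excluded. Section 8 shows that Definition 1 cannot be replaced by an effective criterion on general domains.

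Our proofs use mirror images of gadgets throughout. We leave open the variant of Theorem 2 in which all constraints must be drawn clockwise.

## 2 Preliminaries

### 2.1 Gadgets

The arguments of a function $f:D^n\to K$ are called its *legs*, and are ordered cyclically. The *range* $D_i(f)$ of leg $i$ is the projection of the support of $f$ on that leg. Fixing a designated leg to $a$ gives the *slice* $f_a$. A nonzero function is *prime* if it is not a product of two functions on complementary nonempty sets of legs. Distances are Hamming distances, and $\mathrm{EQ}_k$ is the $k$-ary equality relation. A matrix indexed by a subset of $D$ is extended by zeros.

Let $\mathcal C$ be the set of functions obtained from a member of $\mathcal R$, called a *lift*, by fixing any number of legs. The fixed legs are still present in the drawing, so members of $\mathcal C$ cannot be composed freely. The gap between two consecutive legs of $f\in\mathcal C$ is *clean* if some lift has no fixed leg there.

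**Lemma 1.** *The set $\mathcal C$ is closed under the following operations.*

1. *Fixing a leg, or multiplying it by a matrix of $\mathcal R$. In particular, a leg can be restricted to a subset of $D$.*
2. *Joining a leg of one function to a leg of another. Two consecutive legs can be joined at once if the gap between them is clean in both functions.*
3. *(Doubling.) Divide the legs of $f$ into two intervals, the second possibly empty, and view $f$ as a matrix $F$ with rows indexed by the first. Form $FWF^T$, where $W$ is a Kronecker product of matrices of $\mathcal R$.*

*After a doubling, the two gaps where a leg meets its own mirror image are clean. If the first interval is a single leg, or two legs with a clean gap, then $FWF^T\in\mathcal R$.*

*Proof.* The first two operations can be performed on lifts. For the third, glue a lift to its mirror image along the second interval. Glue also all fixed legs that do not lie between two legs of the first interval, and put on each of these edges a diagonal matrix forcing the fixed value. The last assertions follow from this construction. ∎

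A choice of parameters is *generic* if it avoids the zeros of a suitable nonzero polynomial. Such choices exist because $K$ is infinite. In a *generic doubling*, $W$ is a Kronecker product of generic diagonal matrices.

### 2.2 Matrices of order two

A $2\times2$ matrix is *full* if it is invertible and has no zero entry. As in [2], we write $\mathrm{OR}_2=\begin{pmatrix}1&1\\1&0\end{pmatrix}$ for the negative 2-clause.

**Lemma 2.** *Let $A$ be a $2\times2$ matrix.*

1. *If $A$ has no zero entry, then $A\operatorname{diag}(1,t)A^T$ is diagonal for some $t\ne0$.*
2. *If $A$ is full or equal to $\mathrm{OR}_2$, every $2\times2$ matrix is a product of diagonal matrices and copies of $A$ and $A^T$.*

*Proof.* Up to invertible diagonal factors, a matrix without zero entries is $A=\begin{pmatrix}1&1\\1&r\end{pmatrix}$, and

$$A\operatorname{diag}(1,t)A^T=\begin{pmatrix}1+t&1+rt\\1+rt&1+r^2t\end{pmatrix}.$$

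For the first claim take $t=-1/r$.

If $A$ is full, then $r\ne1$. We may also assume $r\ne-1$, by passing to the displayed product with generic $t$. Then $t=-1/r^2$ gives $\mathrm{OR}_2$ up to diagonal factors. Next,

$$\mathrm{OR}_2\operatorname{diag}(1,u)\,\mathrm{OR}_2=\begin{pmatrix}1+u&1\\1&1\end{pmatrix}$$

gives all full matrices, again up to diagonal factors. An invertible $B$ is the product of the full matrices $BC$ and $C^{-1}$, for generic $C$. Finally, every matrix is equivalent to a diagonal one. ∎

**Lemma 3.** *Let $F$ have two linearly independent rows $g_0,g_1:D^k\to K$. Its generic doubling $A=FWF^T$ is full if the supports of $g_0$ and $g_1$ meet, and is diagonal and invertible otherwise.*

*Proof.* The entry $A_{ij}=\sum_t g_i(t)g_j(t)\prod_l w_l(t_l)$ is a multilinear polynomial in the weights. It is nonzero exactly when $g_ig_j\ne0$. Suppose that $A_{00}A_{11}=A_{01}^2$ identically. Multilinear polynomials are squarefree, so the three are proportional and nonzero. The same then holds for the pointwise products $g_0^2$, $g_0g_1$, $g_1^2$. This makes $g_0$ and $g_1$ proportional, a contradiction. ∎

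We shall also use an elementary fact: in a linear space of matrices of rank at most one, the nonzero members all have the same column space or all have the same row space.

### 2.3 VNP-completeness

We follow [4]. The class VP consists of the polynomial families whose number of variables, degree and arithmetic circuit size are polynomially bounded. Summing such a family over the boolean values of some of its variables gives the class VNP. A $p$-projection substitutes variables and constants for variables, in a member of the target family with polynomially bounded index. A $c$-reduction is a polynomial size circuit with oracle gates for such a member.

Our families $(P(\phi_n))$ lie in VNP. Indeed, once $D$ is encoded in binary, each term of $P(\phi)$ is a product of polynomials of bounded size. We need two classical theorems.

- The Hamiltonian cycle family $(\mathrm{HC}_n)$, with one indeterminate per arc of the complete digraph, is VNP-complete under $p$-projections over every field (Valiant [21]).
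- Over an infinite field, a circuit with divisions that computes a polynomial can be made division-free. The new size is polynomial in the old size, the degree and the number of variables (Strassen [20]).

## 3 Doubled 2-clauses

For a matrix $B$ indexed by a pair $\{a,b\}\subseteq D$, let $[B]$ be the function with value $B_{xy}$ at $(x,x,y,y)$ and value 0 elsewhere. Thus $S$ is hard when $[\mathrm{OR}_2]\in\mathcal R$ for some pair. Joining $[B]$ and $[B']$ along two legs gives $[BB']$. Lemma 2 therefore shows that

$$\text{if }[A]\in\mathcal R\text{ with }A\text{ full or }A=\mathrm{OR}_2,\text{ then }[B]\in\mathcal R\text{ for all }B.\tag{1}$$

**Proposition 1.** *If $S$ is hard, some $p$-family of plane $S$-formulas gives a VNP-complete family under $p$-projections.*

*Proof.* Write 0 and 1 for $a$ and $b$. By (1), $\mathcal R$ contains $[I]$, which is $\mathrm{EQ}_4$ on $\{0,1\}$. Joining copies of it gives every $\mathrm{EQ}_{2k}$. Consider a planar graph with a boolean variable at each vertex and a $2\times2$ matrix on each edge. We can simulate it by replacing each vertex of degree $k$ by $\mathrm{EQ}_{2k}$, and each matrix $B$ by $[B]$.

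Such graphs simulate NAND gates. The relation $z=\neg(x\wedge y)$ equals

$$(x\vee z)\,(y\vee z)\sum_{s\in\{0,1\}}(-x)^sy^sz^s,$$

with $0^0=1$, and the graph of this expression is planar with $x,y,z$ on the outer face. Moreover, every boolean circuit is equivalent to a planar NAND circuit of polynomial size, since a crossing can be replaced by a fixed planar subcircuit [16].

Let $n\ge4$. Take two bits $\varepsilon_e,\eta_e$ for each arc $e$ of the complete loopless digraph on $n$ vertices. Simulate a circuit that accepts when $\varepsilon$ is a Hamiltonian cycle and $\eta\le\varepsilon$, and force its output to 1. This gives a gadget $\psi_n$ without dangling edges. For each input bit, mark one edge that carries it. If the value 1 on the marked edges is given the weights $Y_e$ and $Z_e$ respectively, the total weight of $\psi_n$ is $\mathrm{HC}_n\big(Y_e(1+Z_e)\big)$.

Now delete each diagonal matrix from $\psi_n$ and identify its two edges. We obtain a plane $S$-formula $\phi_n$. Let $c_{v,\alpha}$ be the product of the deleted entries attached to the variable $v$ and the value $\alpha$.

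Any two input bits differ on some accepted input, so no two marked edges have been identified. Each bit equals 1 on some accepted input, so $c_{v,1}\ne0$ for marked $v$. In $P(\phi_n)$, substitute $Y_e$ or $Z_e$ for $X_{v,1}$ when $v$ is marked, and $c_{v,\alpha}$ for every other $X_{v,\alpha}$. The result is

$$\mathrm{HC}_n\Big(\frac{Y_e}{c_e}\Big(1+\frac{Z_e}{c'_e}\Big)\Big)$$

for nonzero constants $c_e,c'_e$. It remains to set $Z_e=c'_e(c_e-1)$. ∎

## 4 Rigid pairs

A pair $\{a,b\}\subseteq D$ is *rigid* if $\mathcal R$ contains $[I]$ on this pair. The distinction between values that can and cannot be copied goes back to Feder [12]; see also [17].

To a nonzero function $f$ we attach the polynomial

$$Q(f)=\sum_t f(t)^2\prod_i U_{i,t_i}.$$

It is homogeneous of degree one in the indeterminates of each leg, so its irreducible factors partition the legs. Two legs are *linked* if they belong to the same irreducible factor. If two legs are not linked, each value in the range of one occurs in the support together with each value in the range of the other.

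The squares make $Q$ blind to signs. This is needed, because a sign $(-1)^{xy}$ at a crossing of two wires can be harmless: two closed curves cross an even number of times (compare [7]).

**Lemma 4.** *Let $f\in\mathcal C$ have legs $(x,\mathbf y,\mathbf z)$ in this order, where $\mathbf y$ and $\mathbf z$ are tuples. Let $a,b$ be in the range of $x$, and suppose that $Q(f_a)/Q(f_b)$ depends on an indeterminate of $\mathbf y$.*

1. *If no value of $\mathbf z$ occurs in the support with both $a$ and $b$, then $\{a,b\}$ is rigid.*
2. *If $\{a,b\}$ is rigid and some value of $\mathbf y$ occurs with both $a$ and $b$, then $S$ is hard.*

*Proof.* Restrict $x$ to $\{a,b\}$, and view each slice $f_x$ as a matrix with rows $\mathbf y$ and columns $\mathbf z$. A generic doubling along $\mathbf z$ gives the matrices $M_{xx'}=f_xWf_{x'}^T$.

The matrices $M_{aa}$ and $M_{bb}$ are linearly independent. Otherwise $M_{aa}=\lambda M_{bb}$ for a rational function $\lambda$ of the weights. Regard the weights as the indeterminates of $\mathbf z$. The diagonal entries of $M_{xx}$ are then the coefficients of $Q(f_x)$ with respect to the indeterminates of $\mathbf y$. Hence $Q(f_a)/Q(f_b)=\lambda$, contrary to the hypothesis.

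The gap between $x$ and $x'$ is clean. A generic doubling along all the other legs therefore gives a function $\rho\in\mathcal R$ with four legs. Put $A_{uv}=\rho(u,u,v,v)$. By Lemma 3, applied to $M_{aa}$ and $M_{bb}$, the matrix $A$ is either full, or diagonal and invertible.

In case 1 we have $M_{ab}=M_{ba}=0$, so $\rho=[A]$. We obtain $[I]$ by (1) or by rescaling. In case 2, the matrices $M_{aa}$ and $M_{bb}$ have a nonzero diagonal entry at the same position, so $A$ is full. Joining $[I]$ to both sides of $\rho$ gives $[A]$, and (1) applies. ∎

**Lemma 5.** *Let $f\in\mathcal C$, and write $f_{uv}$ for the slice along two distinct legs. Suppose that $f_{aa'}$ and $f_{bb'}$ are nonzero while $f_{ab'}=f_{ba'}=0$. Then $\{a,b\}$ is rigid, or $Q(f_{aa'})$ and $Q(f_{bb'})$ are proportional.*

*Proof.* Write the legs as $(x,\mathbf u,x^*,\mathbf v)$, where $x,x^*$ are the two legs in question, and restrict $x^*$ to $\{a',b'\}$. Suppose $\{a,b\}$ is not rigid. Lemma 4.1 with $\mathbf y=\mathbf u$ and $\mathbf z=(x^*,\mathbf v)$ shows that $Q(f_{aa'})/Q(f_{bb'})$ does not depend on $\mathbf u$. By symmetry it does not depend on $\mathbf v$. ∎

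For the rest of this section, assume that $S$ is not hard.

A pair $(B_0,B_1)$ of disjoint subsets of $D$ is *controlled* if some $g\in\mathcal C$ has two consecutive legs with the following property. The range of the first is a rigid pair $\{a_0,a_1\}$, and $B_k$ is the range of the second in the slice $g_{a_k}$. For example, $(\{a\},\{b\})$ is controlled whenever $\{a,b\}$ is rigid.

Given $f$, let $\Gamma_{ij}(B)$ be the set of values $t_j$, where $t$ runs over the support points with $t_i\in B$.

**Lemma 6.** *Let $(B_0,B_1)$ be controlled, and let $f\in\mathcal C$ satisfy $D_i(f)=B_0\cup B_1$. If leg $j$ is linked to leg $i$, then $(\Gamma_{ij}(B_0),\Gamma_{ij}(B_1))$ is controlled. In particular, these two sets are disjoint.*

*Proof.* Fix the legs not linked to $i$ as in some support point. This does not change $\Gamma_{ij}$, and it makes $Q(f)$ irreducible. It now suffices to treat a leg $j$ next to $i$. Indeed, the conclusion for $j$ implies that $t_i\in B_k$ is equivalent to $t_j\in\Gamma_{ij}(B_k)$ on the support, so we can continue from $j$ around $f$.

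Let $g$ witness that $(B_0,B_1)$ is controlled. Join $g$ to leg $i$ of $f$ through a diagonal matrix $u$:

$$h(x,y,\mathbf z',\mathbf z)=\sum_c g(x,c,\mathbf z)\,u(c)\,f(c,y,\mathbf z').$$

Here $y$ is leg $j$. After reflecting $f$ if necessary, $x$ and $y$ are consecutive. For generic $u$, the range of $y$ in $h_{a_k}$ is $\Gamma_{ij}(B_k)$. If these two sets are disjoint, $h$ is the required witness. Suppose that they meet.

There are $c_0\in B_0$ and $c_1\in B_1$ such that $Q(f_{c_0})/Q(f_{c_1})$ depends on leg $j$. Otherwise all the $Q(f_c)$ would share the irreducible factor containing leg $j$, and this would be a proper factor of $Q(f)$.

If $u$ is the indicator of $\{c_0,c_1\}$, then $h_{a_k}$ is the product of $f_{c_k}$ and a nonzero function of $\mathbf z$. So $Q(h_{a_0})/Q(h_{a_1})$ depends on $y$. This dependence is the nonvanishing of a $2\times2$ minor, so it also holds for generic $u$. Lemma 4.2 now shows that $S$ is hard, a contradiction. ∎

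We say that $f$ *splits* if $f=f'+f''$ for nonzero $f',f''$ whose ranges are disjoint on every leg.

**Proposition 2.** *Let $f\in\mathcal C$ with $Q(f)$ irreducible. Suppose that the range of some leg contains a rigid pair $\{a,b\}$ for which $Q(f_a)$ and $Q(f_b)$ are not proportional. Then $f$ splits.*

*Proof.* Call this leg 1. For $B\subseteq D_1(f)$, let $f|B$ be $f$ with leg 1 restricted to $B$. Let $J(B)$ be the set of other legs linked to leg 1 in $f|B$. For a controlled pair of subsets of $D_1(f)$, Lemma 6 gives

$$j\in J(B_0\cup B_1)\iff\Gamma_{1j}(B_0)\cap\Gamma_{1j}(B_1)=\emptyset.\tag{2}$$

Choose the rigid pair $\{a,b\}\subseteq D_1(f)$ so that $J=J(\{a,b\})$ is as large as possible. By hypothesis, $J\ne\emptyset$. Let $H$ be the product of the irreducible factors of $Q(f|\{a,b\})$ that do not contain leg 1. It divides $Q(f_a)$, and involves exactly the legs outside $J\cup\{1\}$. We will show that $H$ divides $Q(f_c)$ for every $c\in D_1(f)$.

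Choose a controlled pair with $a\in B_0$ and $b\in B_1$ such that $B=B_0\cup B_1\subseteq D_1(f)$ is as large as possible. By (2), $J(B)\subseteq J$. Conversely, a factorization of $Q(f|B)$ specializes to one of $Q(f|\{a,b\})$. Thus $J(B)=J$, and the factor of $Q(f|B)$ on the remaining legs is proportional to $H$. This settles the case $c\in B$.

Let $j\in J$ and $C_k=\Gamma_{1j}(B_k)$. By Lemma 6, the pair $(C_0,C_1)$ is controlled. Restrict leg $j$ of $f$ to $C_0\cup C_1$. In the resulting function, legs $j$ and 1 are linked, because $a$ occurs with no value of $C_1$. By Lemma 6 again, $(\Gamma_{j1}(C_0),\Gamma_{j1}(C_1))$ is controlled. The maximality of $B$ gives

$$\Gamma_{j1}(\Gamma_{1j}(B_k))=B_k\qquad(j\in J,\ k=0,1).\tag{3}$$

Now let $c\notin B$. By (3), the sets $\Gamma_{1j}(\{a\})$ and $\Gamma_{1j}(\{c\})$ are disjoint for all $j\in J$. There are two cases.

- If $\{a,c\}$ is rigid, then $J(\{a,c\})\supseteq J$ by (2), with equality by the choice of $J$. The factor of $Q(f|\{a,c\})$ on the remaining legs divides $Q(f_a)$, so it is proportional to $H$. Hence $H$ divides $Q(f_c)$.
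- If $\{a,c\}$ is not rigid, choose $j\in J$ and $a'\in\Gamma_{1j}(\{a\})$. For each $c'\in\Gamma_{1j}(\{c\})$, Lemma 5 shows that $Q(f_{cc'})$ is proportional to $Q(f_{aa'})$, which is divisible by $H$. Again $H$ divides $Q(f_c)$.

It follows that $H$ divides $Q(f)$. Since $Q(f)$ is irreducible, $H$ is constant, so $J$ contains all legs except the first. By (3), $f$ splits into $f|B_0$ and $f|(D_1(f)\setminus B_0)$. ∎

## 5 Soft constraints

A function of $\mathcal C$ is *soft* if none of its ranges contains a rigid pair. Softness depends only on the ranges. It is therefore inherited by any function of $\mathcal C$ whose ranges are contained in ranges of soft functions.

**Lemma 7.** *Any two support points of a soft function with $n$ legs are connected, inside the support, by at most $n$ steps of length at most two.*

*Proof.* Let $s,t$ be support points at distance at least three. If the box $\prod_i\{s_i,t_i\}$ contains no other support point, restrict the function to this box. Lemma 5, applied to two legs where $s$ and $t$ differ, then gives a rigid pair. So the box contains a third support point, and we conclude by induction on the distance. ∎

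In the remainder of this section each leg takes at most two values, which we name 0 and 1. For a function with four legs, put

$$p_0=f_{0000}f_{1111},\quad p_1=f_{1100}f_{0011},\quad p_2=f_{1010}f_{0101},\quad p_3=f_{1001}f_{0110}.$$

Suppose $f$ is *even*, meaning that it vanishes at all points of odd weight. Its matrix with rows $(x_1,x_2)$ and columns $(x_4,x_3)$ then consists of two blocks. The *outer block*, on $\{00,11\}$, has determinant $p_0-p_1$. The *inner block*, on $\{01,10\}$, has determinant $p_3-p_2$.

**Lemma 8.** *An even soft function with four legs satisfies $(p_0-p_1)^{16}=(p_3-p_2)^{16}$.*

*Proof.* Doubling with $W=\operatorname{diag}(1,s)\otimes\operatorname{diag}(1,t)$ replaces the outer and inner blocks $A,B$ by

$$A\operatorname{diag}(1,st)A^T,\qquad B\operatorname{diag}(t,s)B^T.$$

Both determinants are squared and multiplied by $st$. We double three times, always with $st\ne0$.

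The first doubling is generic. After it, each block is diagonal or has no zero entry. In the second we choose $st$ so that the outer block becomes diagonal, by Lemma 2.1. Infinitely many values of $s/t$ remain available, so we can keep the inner block diagonal or without zero entries. In the third we make the inner block diagonal, and the outer block stays diagonal.

The resulting function has a value $e_{xy}$ at each point $(x,y,y,x)$, and vanishes elsewhere. For some $c\ne0$,

$$e_{00}e_{11}=c\,(p_0-p_1)^8,\qquad e_{01}e_{10}=c\,(p_3-p_2)^8.$$

The vectors $(e_{00}^2,e_{01}^2)$ and $(e_{10}^2,e_{11}^2)$ are linearly dependent. This is clear if one of them is zero, and otherwise follows from Lemma 5 for the first and last legs. The identity follows. ∎

Call a pair of values, or a leg with this range, *flexible* if all $2\times2$ matrices on the pair belong to $\mathcal R$. By Lemmas 1–3, a leg is flexible as soon as its two slices are linearly independent and have intersecting supports. We write $q(f)=\sum f(s)f(\bar s)$, where the sum runs over the unordered pairs of complementary points.

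The next proof extracts a ternary equality from a prime ternary function. In characteristic zero this is a familiar step in Holant theory [1, 9].

**Lemma 9.** *Let $f$ be soft and prime with $n\ge3$ legs, and suppose that two of its support points are at odd distance. Then $\operatorname{char}K=2$, and $q(f)=0$ if $n\le4$.*

*Proof.* **All legs are flexible.** In a prime function with several legs, the two slices along any leg are independent. So a leg is flexible whenever two support points differ on that leg alone. By Lemma 7, the set $T$ of flexible legs is nonempty.

Suppose that there are other legs. Apply generic invertible matrices to the legs of $T$. The function stays prime, and its support becomes $\{0,1\}^T\times\Sigma$ for some set $\Sigma$. No two points of $\Sigma$ are at distance one, since this would give another flexible leg.

By primality, the slices indexed by $\Sigma$ are not all proportional. By Lemma 7, two points of $\Sigma$ at distance two have nonproportional slices. The ratio of these slices changes along some edge of the cube $\{0,1\}^T$. Keep only the leg of this edge and the two legs where the points differ, and fix the others. A change of basis on the flexible leg then leaves just two support points, at distance three. This contradicts Lemma 7.

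From now on we use only that $f$ is soft and prime and has flexible legs.

**The case $n=3$.** The *pencil* of a leg is the span of its two slices. By primality, each of the three pencils has dimension two and contains an invertible matrix. Write $f(x,y,z)=E_x(y,z)$. For any matrix $L$, doubling along $z$ gives

$$h_L(x,y,y',x')=(E_xLE_{x'}^T)(y,y'),$$

with a clean gap between $x'$ and $x$. Consider the linear map

$$\Phi(V)=\sum_{x,x'}V_{xx'}\,E_xLE_{x'}^T$$

on $2\times2$ matrices. It is bijective for $L=uu^T$, where $u$ is chosen so that $E_0u$ and $E_1u$ are independent. We can therefore fix an invertible $L$ for which $\Phi$ is bijective.

If $\sum_x\lambda_xE_x$ is invertible, then so is $\Phi(\lambda\lambda^T)$. Hence the quadratic forms $\det$ and $\det\circ\,\Phi^{-1}$ are not proportional. A quadratic form that vanishes on all matrices of rank one is a multiple of $\det$. So there is an invertible $V$ such that $Y=\Phi(V)$ has rank one.

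Next choose a vector $e$ such that the matrix with rows $e^TE_0$, $e^TE_1$ has an inverse $L'$. Contracting the flexible leg $y$ of $h_{L'}$ with $e$ gives the function $f(x',y',x)$. Let $\Pi$ be its pencil along $y'$. Apply matrices $T_1,T_2$ to its legs $x,x'$, and join these legs to those of $h_L$. We obtain a soft ternary function with flexible legs, whose pencil along the remaining leg of $h_{L'}$ is $\Phi(T_1\Pi T_2)$.

Write $\Pi=\Pi_0\operatorname{span}(I,M)$, with $\Pi_0$ invertible and $M$ not scalar. For any conjugate $M'$ of $M$, we can choose $T_1,T_2$ so that the new pencil is spanned by $Y$ and $\Phi(VM')$. We have

$$\det\big(sY+t\,\Phi(VZ)\big)=st\,\ell(Z)+t^2\det\Phi(VZ)$$

for a linear form $\ell$. This form is nonzero because $Y\ne0$, and it satisfies $\ell(I)=0$.

Suppose $\ell(M')\ne0$. Then the new pencil contains an invertible matrix and is spanned by two matrices of rank one. Changes of basis on the three legs turn the function into $\mathrm{EQ}_3$, contradicting Lemma 7. So $\ell$ vanishes on all conjugates of $M$.

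These conjugates include $\begin{pmatrix}0&\beta/t\\t&\alpha\end{pmatrix}$ for fixed $\alpha,\beta$ and all $t\ne0$. Their span therefore contains a nonzero nilpotent matrix, hence all nilpotent matrices, hence all matrices of trace zero. Thus $\ell$ is a nonzero multiple of the trace, and $\operatorname{tr}I=\operatorname{tr}M=0$.

In particular the characteristic is 2. The coefficient of $st$ in $\det(sF+tF')$ is then an alternating bilinear form in $(F,F')$. It vanishes on the basis $(\Pi_0,\Pi_0M)$ of $\Pi$, and so on all of $\Pi$. Its value on the two slices is $q(f)$, so $q(f)=0$.

**The case $n\ge4$.** Take slices along the last leg. The function $f_0+tf_1$ belongs to $\mathcal C$, and it is prime for all but finitely many $t$. Otherwise, for some division of the legs, all matrices in the span of $f_0$ and $f_1$ would have rank at most one. Their common row or column would then be a factor of $f$.

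By induction on $n$, the characteristic is 2. If $n=4$, the polynomial $q(f_0+tf_1)$ in $t$ is zero, and its coefficient of degree one is $q(f)$. ∎

**Proposition 3.** *Let $f$ be soft with three or four boolean legs, and let $f(0\cdots0)\ne0$. Then $f(1\cdots1)$ can be computed in a bounded number of field operations from the other values of $f$ and from roots of unity.*

*Proof.* We may assume $f(1\cdots1)\ne0$. If $f$ is not prime, then $f(\mathbf1,\mathbf1)f(\mathbf0,\mathbf0)=f(\mathbf1,\mathbf0)f(\mathbf0,\mathbf1)$ for some division of the legs. If $f$ is prime and has two support points at odd distance, then $q(f)=0$ by Lemma 9. Otherwise $f$ is even with four legs, and Lemma 8 gives $p_0=p_1+\zeta(p_3-p_2)$ with $\zeta^{16}=1$. Each of these equations can be solved for $f(1\cdots1)$ by dividing by $f(0\cdots0)$. ∎

## 6 Construction of the circuits

For a nonzero function $f$ with at least one leg, let $N(f)=\sum_i|D_i(f)|$.

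**Lemma 10.** *There is an absolute constant $c$ with the following property. If $S$ is not hard and $f\in\mathcal C$, there is a list of at most $cN(f)^3$ values of $f$ from which any given value of $f$ can be computed in at most $cN(f)^3$ field operations. The only constants used are 0 and roots of unity.*

The sequence of operations may depend on $f$ and on the requested value.

*Proof.* We use induction on $N=N(f)$, and distinguish four cases.

1. *$Q(f)$ is reducible.* Divide the legs accordingly, and take a support point $(u_0,v_0)$. Then
$$f(u,v)=\pm f(u,v_0)f(u_0,v)/f(u_0,v_0).$$
Use the lists of $f(\cdot,v_0)$ and $f(u_0,\cdot)$, together with $f(u_0,v_0)$. The parameters $N$ of these two functions add up to that of $f$.

2. *$f$ splits.* The two summands are restrictions of $f$, and their parameters add up to $N$. Use both lists.

3. *Along some leg, two distinct values $a,b$ of the range have $Q(f_a)$ proportional to $Q(f_b)$.* If $f_a(z_0)\ne0$, then
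$$f_b(z)=\pm f_a(z)f_b(z_0)/f_a(z_0).$$
Remove $b$ from the range, and add $f_a(z_0)$ and $f_b(z_0)$ to the list of the restricted function.

4. *None of the above holds.* By Proposition 2, $f$ is soft. Consider only points of $\prod_iD_i(f)$, and fix a support point $s$. The list consists of the values within distance two of $s$. There are at most $N^2$ of them.

   Any value at distance three from $s$ can be computed from the list in $O(1)$ operations, by Proposition 3 applied to the box between the two points. The same then holds at distance four. So if $s'$ is a support point within distance two of $s$, then $O(N^2)$ operations give all values within distance two of $s'$. By Lemma 7, any support point is reached after at most $N$ such moves. The other values are zero.

In the first three cases only a bounded number of values and operations are added, so the bounds hold for $c$ large enough. ∎

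**Proposition 4.** *If $S$ is not hard and $\phi$ is a plane $S$-formula with $m$ variables, then $P(\phi)$ has an arithmetic circuit of size polynomial in $m|D|$. The polynomial does not depend on $S$.*

*Proof.* Let $K'$ be the field of rational functions over $K$ in the $X_{v,a}$. The set $S$ is not hard over $K'$ either. Indeed, a gadget for $[\mathrm{OR}_2]$ over $K'$ could be specialized at a point over $K$ where no denominator vanishes. We may thus apply Lemma 10 over $K'$, whose roots of unity lie in $K$.

Since $P$ is multiplicative over connected components, assume that $\phi$ is connected. Start from one constraint, and attach the others one at a time along a spanning tree. On the sphere, the remaining edges are noncrossing chords in the complement of the tree. We can therefore close them one at a time, always joining two consecutive legs.

Whenever an edge $v$ is attached or closed, put on it the diagonal matrix $(X_{v,a})_{a\in D}$. We obtain functions $f^0,\dots,f^m$ of gadgets over $K'$. The values of $f^0$ are in $K$, and $f^m=P(\phi)$.

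Each value of $f^{i+1}$ is a sum of $|D|$ terms. Each term is the product of a constant, an indeterminate and a value of $f^i$. Moreover, $N(f^i)\le2m|D|$. By Lemma 10, the list of $f^{i+1}$ is computed from that of $f^i$ in polynomially many operations. (If some $f^i$ is zero, so is $P(\phi)$.)

This gives a circuit with divisions and with constants in $K$. Since $P(\phi)$ has degree at most $m$, Strassen's theorem removes the divisions. ∎

Propositions 1 and 4 together prove Theorem 2.

*Proof of Corollary 1.* Let $S'$ be the closure of $S$ under permutations of arguments, enlarged as follows.

- Add $\mathrm{EQ}_1$ if single occurrences are allowed.
- Add $\mathrm{EQ}_3$ if the number of occurrences is unrestricted.
- Add the *crossing* $\{(x,y,x,y):x,y\in D\}$ if planarity is not required.

A formula $\phi$ of the class can be redrawn as a plane $S'$-formula $\phi'$ of polynomial size, and $P(\phi)$ is a projection of $P(\phi')$. If $S'$ is not hard, this gives membership in VP.

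Conversely, take a plane $S'$-formula, delete the added constraints, and identify the variables that they force to be equal. The result belongs to the class. If $S'$ is hard, make these identifications at the same time as those in the proof of Proposition 1. The marked edges remain distinct for the same reason as before, and the rest of that proof is unchanged. ∎

## 7 Logical relations

In this section $D=\{0,1\}$ and $\operatorname{char}K\ne2$. A function $f$ satisfies the *matchgate identities* if

$$\sum_{k=1}^{l}(-1)^k f(s\oplus e_{i_k})\,f(t\oplus e_{i_k})=0$$

for all points $s,t$. Here $i_1<\dots<i_l$ are the positions where $s$ and $t$ differ, and $e_i$ is the $i$-th unit vector.

We use the following facts about Valiant's matchgates [22], for which we refer to Cai and Gorenstein [8]. They rest on identities with integer coefficients, and hold over any field.

- The functions satisfying the identities are exactly the signatures of planar matchgates. Such a signature lists the perfect matching sums of a weighted planar graph, as prescribed outer vertices are kept or deleted. In particular, these functions are closed under plane composition.
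- They satisfy the *parity condition*: all distances between support points are even.
- A nonzero value at a point $s$, and arbitrary values at distance two from $s$, extend to a function satisfying the identities. The extension is given by Pfaffians.

For an even function with four legs, the identities reduce to $\mu=0$, where $\mu=p_0-p_1+p_2-p_3$. This says that the two blocks have the same determinant.

**Proposition 5.** *A set $S$ of logical relations that is not hard satisfies (A), (B) or (C).*

*Proof.* For a relation we have $f^2=f$, so the irreducible factors of $Q(f)$ correspond to the prime factors of $f$. These prime factors are relations of $\mathcal C$. If $\{0,1\}$ is rigid, Lemma 6 shows that each prime factor with several legs consists of two complementary points. Then (A) holds.

Assume now that $\{0,1\}$ is not rigid, so that all of $\mathcal C$ is soft. Assume also that (B) fails. We prove (C) in five steps.

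**Step 1: $\mathcal C$ contains a ternary function $g$ with at least three support points that satisfies the parity condition.** Since (B) fails, $\mathcal C$ contains a prime relation $f$ with at least three legs. By Lemma 9, it satisfies the parity condition.

For a support point $s$, consider the pairs $\{i,j\}$ such that $s\oplus e_i\oplus e_j$ is in the support. If two such pairs meet for some $s$, we obtain $g$ by fixing the other legs.

Otherwise, Lemma 8 shows that a point at distance four from $s$ is in the support exactly when it arises by flipping two of these pairs. Support points at distance two therefore have the same pairs. By Lemma 7, $f$ consists of the points obtained from $s$ by flipping any set of these disjoint pairs. This contradicts primality.

**Step 2: every function of $\mathcal C$ satisfies the parity condition.** Otherwise Lemma 7 gives two support points at distance one, so $\mathcal C$ contains all unary functions. Contracting a leg of $g$ with a generic one gives an invertible matrix with at least three nonzero entries. Hence $\{0,1\}$ is flexible. The function $g$ is prime, and a generic matrix on one of its legs destroys the parity condition. This contradicts Lemma 9.

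**Step 3: a fixed leg can be moved across a free leg.** After renaming values and rescaling, the slices of $g(x,y,z)$ along $x$ are $I$ and $\begin{pmatrix}0&1\\\beta&0\end{pmatrix}$. Double along $z$ with $\operatorname{diag}(1,t)$, for generic $t$. With rows $(x,x')$ and columns $(y,y')$, the result has the blocks

$$\begin{pmatrix}1&t\\t&\beta^2\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}\beta&t\\t&\beta\end{pmatrix}.$$

A generic doubling along $(y,y')$ now gives an even function $G\in\mathcal R$. Its blocks have the same nonzero determinant, its outer block is full, and its inner block has nonzero diagonal entries. These properties are unaffected by exchanging 0 and 1 on all four legs.

In particular, $G$ is nonzero at $1100$, $0011$, $1001$ and $0110$. For each $c$, the matrix $G(x,c,x',\bar c)$ in $(x,x')$ is therefore antidiagonal and invertible. Join $G$ to a free leg of a lift and to a neighbouring leg fixed to $c$. This moves the fixed leg to the other side of the free leg, which gets multiplied by that matrix.

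**Step 4: every $h\in\mathcal C$ with four legs satisfies the identities.** Their validity is unchanged when a leg is multiplied by an invertible antidiagonal matrix. By Steps 2 and 3, we may thus assume that $h$ is even and that the gap between legs 3 and 4 is clean.

Suppose $\mu(h)\ne0$. By Lemma 8, both blocks of $h$ are invertible. Replacing $h$ by the matrix product $hG$ if necessary, we may assume that its outer block has a column with two nonzero entries. Consider

$$h_t=h\,\big(\operatorname{diag}(1,t)\otimes\operatorname{diag}(1,t)\big)\,G\in\mathcal C.$$

For this function, $\mu=\gamma t^2$ with $\gamma\ne0$, and $p_2$ is a constant multiple of $t^2$. On the other hand, $p_1$ has a nonzero term of degree 0 or 4 in $t$. So $u=(p_1-p_2)/t^2$ takes infinitely many values.

Rotating the legs exchanges $p_1$ and $p_3$, so Lemma 8 gives $(p_0-p_3)^{16}=(p_1-p_2)^{16}$. This reads $(u+\gamma)^{16}=u^{16}$. It holds for infinitely many $u$, which forces $\gamma=0$, a contradiction.

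**Step 5: every nonempty $f\in S$ satisfies the identities.** Take a support point $s$, and a function $f'$ that satisfies the identities and agrees with $f$ within distance two of $s$. By Steps 2 and 4, the two functions agree within distance four of $s$. Hence they agree within distance two of any support point at distance two from $s$, and the argument can be repeated there.

Both supports are connected by steps of length two. For $f$ this is Lemma 7, and for $f'$ it follows from the identities. So $f=f'$. ∎

*Proof of Theorem 3.* Under (A), the polynomial is a product of monomials and binomials. Under (B), a read-twice formula decomposes into paths and cycles, which are evaluated by multiplying $2\times2$ matrices. Under (C), the polynomial of a plane formula is the perfect matching sum of a planar graph, and so a Pfaffian [13]. This covers the easy cases.

For the hard cases, apply Proposition 5 to $S$, or to the set $S'$ from the proof of Corollary 1. The crossing and $\mathrm{EQ}_1$ violate (C), and $\mathrm{EQ}_3$ violates both (B) and (C). This gives a VNP-complete family $(P(\phi_n))$ in every case except that of finite $r\ge3$.

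For finite $r\ge3$ we split variables into copies, as is done for decision problems in [11]. If (A) fails, some relation of $S$ has a leg with independent slices. By Lemmas 3 and 2.1, at most two doublings turn this relation into an invertible diagonal matrix. Its gadget has two legs, which end at two different constraints of $S$. Replace each variable by a path of copies connected by this gadget. This preserves planarity, leaves at most three occurrences per variable, and introduces only constant weights.

Finally we pass from $P$ to $P^\circ$. In our reductions every $X_{v,0}$ is replaced by a constant. Change those constants that are zero to a parameter $\tau\ne0$. One oracle call then suffices, since

$$P(\phi)=\Big(\prod_vX_{v,0}\Big)\,P^\circ(\phi)\big(X_{v,1}/X_{v,0}\big).$$

Interpolation in $\tau$ recovers the value at $\tau=0$. ∎

*Remark 1.* Some hypothesis on the size of the field is necessary, by an argument of the kind used by Bürgisser [4] to construct intermediate families. Take $K=\mathbb F_3$ and unrestricted formulas over $x\oplus y\oplus z=0$. The values of $P(\phi)$ at points over $\mathbb F_3$ are sums of characters over affine spaces, and are computable in polynomial time. On the other hand, our construction gives a family that projects onto $(\mathrm{HC}_n)$ over a fixed finite extension of $\mathbb F_3$. Over $\mathbb F_3$, this family is neither in VP nor VNP-complete, unless Hamiltonian cycles can be counted modulo 3 by boolean circuits of polynomial size.

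## 8 Undecidability proof

Hardness is semidecidable for relations over $\mathbb Q$, since one can enumerate gadgets. We show that it is not decidable. For planar counting problems with fixed weights, an undecidability result appears in [24].

**Theorem 4.** *Let $\operatorname{char}K\ne2$. There is a finite domain $D$ for which it is undecidable whether a given finite set of relations on $D$ is hard.*

*Proof.* By the Novikov–Boone theorem [18], some finitely presented group has an undecidable word problem. For each generator $g$, amalgamate this group with a dihedral group generated by involutions $\alpha,\beta$, along $g=\alpha\beta$. The result is a finitely presented group $\Lambda$ with undecidable word problem, generated by a finite set $\Sigma$ of involutions. The inverse of a word $w$ over $\Sigma$ is its reversal $\tilde w$.

Let $D=\{0,1\}\cup\Sigma$. Given a nonempty word $w$, let $S_w$ consist of:

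- the relation $\{r\}$ for each defining relator $r$ of $\Lambda$;
- the relation $E=\{100,010,001\}$;
- the relation $\{(x,w,y,\tilde w,x,w,y,\tilde w):x,y\in\{0,1\}\}$.

We claim that $S_w$ is hard if and only if $w=1$ in $\Lambda$.

Suppose $w=1$. Consider the words $u$ with $\{u\}\in\mathcal R$, together with the empty word. This set is closed under inserting or deleting two equal adjacent letters, and under inserting a relator or its reversal. It therefore contains $w$ and $\tilde w$. Closing off the four words in the last relation gives the boolean crossing. Together, $E$ and the crossing violate (A), (B) and (C). By Proposition 5, $S_w$ is hard.

Suppose $w\ne1$, and that some gadget computes $[\mathrm{OR}_2]$. Treat its diagonal matrices as weights on the edges, and discard closed loops without constraints, which only contribute a scalar. Each edge is then boolean or carries a fixed letter, and the four dangling edges are boolean.

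The letters around each vertex multiply to 1 in $\Lambda$. We can therefore label the faces by elements of $\Lambda$ so that crossing a letter multiplies the label by that letter, while crossing a boolean edge leaves it unchanged. Give each boolean edge the label of its adjacent faces.

The three edges at a copy of $E$ have the same label, and so do the four dangling edges. At a copy of the last relation, the two $x$-edges have some label $g$, and the two $y$-edges have the label $gw\ne g$. The boolean edges of any one label thus form a plane network of copies of $E$, with no crossing. Networks with different labels do not interact.

Since $E$ and the diagonal matrices satisfy the matchgate identities, so does the function of the gadget. But $[\mathrm{OR}_2]$ has $\mu=-1$, a contradiction. ∎
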